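\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\im}{Im}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spheres without large missing faces]{The minimal $g$-vector of spheres without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the minimum of every $g$-number on the class of mod~$2$ homology spheres of dimension $d-1$ whose missing faces have dimension at most $i$. For all $i$ and $d$, these minima are attained simultaneously by a join of boundaries of simplices, as predicted by a conjecture of Nevo. The same bound holds for homology manifolds, with an additional term given by the Betti numbers. By a variant of the argument involving Smith theory, we also extend Stanley's lower bound for centrally symmetric polytopes to the centrally symmetric spheres with no clique on $d+2$ vertices.
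\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Lower bounds for the face numbers of a simplicial sphere of dimension $d-1$ are best expressed through the numbers $g_k=h_k-h_{k-1}$, $1\leq k\leq d/2$: a lower bound for the $g$-vector implies one for the $h$-vector, and hence for the $f$-vector. The inequalities $g_k\geq 0$ were conjectured by McMullen--Walkup~\cite{McMullenWalkup} in 1971. They follow from the hard Lefschetz theorem, by Stanley~\cite{Stanley80} for polytopes and by Adiprasito~\cite{Adiprasito} and Papadakis--Petrotou~\cite{PP} for spheres (see also \cite{APP,KaruXiao}). Equality forces a missing face of dimension larger than $d-k$ (see Murai--Nevo~\cite{MuraiNevo}).

In 2008, Nevo~\cite{Nevo} raised the problem of finding the sharp lower bounds when all missing faces have dimension at most $i$. Write $d=qi+\rho$ with $0\leq\rho<i$. The candidate for the smallest such sphere is the join of boundaries of simplices
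$$
\Sigma_{i,d}:=\underbrace{\partial\sigma^i\ast\cdots\ast\partial\sigma^i}_{q\text{ times}}\ast\,\partial\sigma^\rho,
$$
whose $h$-polynomial is $(1+t+\cdots+t^i)^q(1+t+\cdots+t^\rho)$. Extending results of Meshulam~\cite{Meshulam}, Athanasiadis~\cite{Athanasiadis} and Nevo, Goff--Klee--Novik~\cite{GKN} showed that $\Sigma_{i,d}$ has the smallest $f$-vector and the smallest $h$-vector. Nevo's generalized lower bound conjecture~\cite[Conjecture~1.5]{Nevo} predicts that it also has the smallest $g$-vector. Our first theorem confirms this prediction, under a weaker hypothesis.

\begin{theorem}\label{th:spheres}
Let $1\leq i\leq d$ and let $\Delta$ be an $\IF_2$-homology sphere of dimension $d-1$. Assume that $\Delta$ has no missing face of dimension larger than $i$ or, more generally, that $\Delta$ does not contain the $i$-skeleton of a $d$-simplex. Then:
$$
g_k(\Delta)\geq g_k(\Sigma_{i,d})\qquad\text{for all } 1\leq k\leq d/2.
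$$
\end{theorem}

This is Corollary~\ref{cor:spheres} below. The closest earlier results are those of Novik--Zheng~\cite{NovikZheng}. They observe that $g_k\geq 1$ when the missing faces have dimension at most $d-k$, they bound $g_k$ from below by the independence number of the graph when $k<d/2$ and $i<d-k$, and their inequality $g_2\geq\frac25f_0-\frac65$ for $(i,d)=(2,5)$ gives the minimum in that case. Their bounds grow with the number of vertices, but they do not determine the minimum of $g_k$, which for fixed $i$ is at least exponential in $k$ (Corollary~\ref{cor:exponential}). For flag spheres the inequality is a consequence of Gal's conjecture~\cite{Gal}, on which see the recent preprint~\cite{Singer}, and we claim no novelty there (see also Zheng~\cite{Zheng} for $k=2$). For general $i$, the statement seems to be new even for polytopes.

The second theorem takes the topology into account. We denote by $\beta_j(\Delta)$ the reduced Betti numbers with coefficients in $\IF_2$.

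\begin{theorem}\label{th:manifolds}
Let $1\leq i\leq d$ and let $\Delta$ be a connected closed $\IF_2$-homology manifold of dimension $d-1$ which does not contain the $i$-skeleton of a $d$-simplex. Then for all $1\leq k\leq d/2$:
$$
g_k(\Delta)\geq g_k(\Sigma_{i,d})+\binom{d+1}{k}\sum_{j=1}^{k}(-1)^{k-j}\beta_{j-1}(\Delta).
$$
\end{theorem}

It is obtained in Corollary~\ref{cor:manifolds}. Without the term $g_k(\Sigma_{i,d})$, it is the inequality that Novik--Swartz~\cite{NSSocle} derived from the Lefschetz property of the vertex links (see also Murai--Nevo~\cite{MuraiNevoManifolds}).

Both theorems come from the study of the difference $\delta(Q)=\dim Q_k-\dim Q_{d+1-k}$ for the quotients $Q$ of an Artinian reduction of the face ring. For the reduction of a sphere it is equal to $g_k$, and by the Lefschetz property of the links it cannot increase when a vertex is deleted (Lemma~\ref{lem:deletion}). We delete vertices as long as $\dim Q_k$ stays above a certain threshold. The theorems of Abedelfatah~\cite{Abedelfatah} and Clements--Lindstr\"om~\cite{CL} bound $\delta(Q)$ from below if the resulting algebra is not too large (Lemma~\ref{lem:interval}). It may however be far above the threshold, although one more deletion brings it below. This is the main difficulty, and we overcome it in Proposition~\ref{prop:critical} by filtering $Q$ along a missing face.

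Some explicit consequences are collected in Section~\ref{ss:applications}. In Section~\ref{sec:cs} we replace the deletion of vertices by a degeneration to a symmetric system of parameters, and we use Smith theory to prove that $g_k\geq\binom dk-\binom d{k-1}$ for centrally symmetric spheres with no clique on $d+2$ vertices (Proposition~\ref{prop:cs}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and conventions}\label{sec:notation}

Let $\Delta$ be a finite simplicial complex of dimension $d-1$ with vertex set $V$. A \emph{missing face} is a minimal subset of $V$ which is not a face; its dimension is its cardinality minus one. We write $\lk v$ and $\st v$ for the link and the closed star of a vertex. If $f_j$ is the number of faces of dimension $j$, the $h$-numbers are defined by $\sum_j h_jt^{d-j}=\sum_j f_{j-1}(t-1)^{d-j}$. The complex $\Delta$ is a \emph{closed $\IF_2$-homology manifold} if the link of each nonempty face $F$ has the mod $2$ homology of a sphere of dimension $d-1-|F|$. It is an \emph{$\IF_2$-homology sphere} if this also holds for $F=\emptyset$. We use the convention $\partial\sigma^0=\{\emptyset\}$.

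We call $\Delta$ \emph{$i$-sparse} if it does not contain the $i$-skeleton of a $d$-simplex, that is, if every set of $d+1$ vertices contains a missing face of dimension at most $i$. A set of $d+1$ vertices is never a face, so a complex with no missing face of dimension larger than $i$ is $i$-sparse.

We work over the field $\IK$ of rational functions in countably many variables over $\IF_2$. By an \emph{algebra} we mean a quotient $Q=\bigoplus_j Q_j$ of a standard graded polynomial ring over $\IK$ by a homogeneous ideal. The zero algebra is allowed, and all quotients are graded.

We fix integers $d,i,k$ with $1\leq i\leq d$ and $1\leq k\leq d/2$, and we put:
$$
e:=d+1-k,\qquad u:=e-k\geq 1.
$$
The coefficient of $t^j$ in a polynomial $U$ is denoted by $U_j$; it is zero for $j<0$. For a polynomial $U$ and a graded vector space $M$ we set:
$$
\delta(U):=U_k-U_e,\qquad \delta(M):=\dim M_k-\dim M_e.
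$$
Put $[m]:=1+t+\cdots+t^m$. For an integer $s\geq 0$, written $s=qi+\rho$ with $0\leq\rho<i$, we define the polynomial of degree $s$:
$$
P^s:=[i]^q\,[\rho].
$$
This formula remains true for $\rho=i$, and $P^{s+i}=[i]P^s$. The $h$-polynomial of $\Sigma_{i,d}$ is $P^d$. Finally we put:
$$
W:=P^{d-i},\qquad c:=\delta(P^d).
$$
Since $P^d_e=P^d_{k-1}$, one has $c=g_k(\Sigma_{i,d})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Some computations with unimodal polynomials}

Let $U$ be a product of polynomials of the form $[m]$, of total degree $D$. Its coefficients $U_0,\ldots,U_D$ are positive, symmetric and unimodal. In particular:
\begin{equation}\label{eq:unimodal}
U_a\geq U_b\qquad\text{whenever } b\leq a\text{ and } a+b\leq D.
\end{equation}

\begin{lemma}\label{lem:window}
Let $U$ be such a product, of degree $d-m$ with $m\geq 0$. For all integers $0\leq l\leq l'\leq m-l$ one has:
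$$
\delta([l']U)\geq\delta([l]U)=\delta([m-l]U).
$$
\end{lemma}

\begin{proof}
For $1\leq j\leq m$, the symmetry of $U$ gives:
$$
D(j):=\delta([j]U)-\delta([j-1]U)=U_{k-j}-U_{e-j}=U_{k-j}-U_{k-(m+1-j)}.
$$
Hence $D(m+1-j)=-D(j)$, so the sequence $\delta([j]U)$, $0\leq j\leq m$, is symmetric. The two indices on the right add up to $2k-m-1<d-m$. By \eqref{eq:unimodal} we get $D(j)\geq 0$ for $j\leq (m+1)/2$, so the sequence is also unimodal.
\end{proof}

\begin{corollary}\label{cor:window}\text{}
\begin{enumerate}
\item\label{window1} One has $\delta(W)=c$, and $\delta([l]W)\geq c$ for $0\leq l\leq i$.
\item\label{window2} One has $\delta(P^s)\geq c$ for $d-i\leq s\leq d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (\ref{window1}), apply Lemma~\ref{lem:window} to $U=W$ and $m=i$, and recall that $[i]W=P^d$.

For (\ref{window2}), write $d=qi+\rho$ with $0\leq\rho<i$, so that $q\geq 1$. If $qi\leq s\leq d$, take $U=[i]^q$ and $m=\rho$. Then $P^s=[s-qi]U$ and $\delta(P^s)\geq\delta([\rho]U)=c$. If $d-i\leq s\leq qi$, take $U=[i]^{q-1}$ and $m=i+\rho$. Then $P^s=[l']U$ with $\rho\leq l'\leq i$, and $\delta(P^s)\geq\delta([\rho]U)=\delta(W)=c$.
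\end{proof}

\begin{lemma}\label{lem:weights}
Let $\alpha_0,\ldots,\alpha_i$ be real numbers between $0$ and $1$, one of which is equal to $1$. For $0\leq j\leq i$ put $\gamma_j:=\max\{\alpha_l\,|\,j\leq l\leq \min(j+u,i)\}$. Then:
$$
\sum_{j=0}^i\gamma_jW_{k-j}-\sum_{l=0}^i\alpha_lW_{e-l}\geq c.
$$
\end{lemma}

\begin{proof}
For $L\subset\{0,\ldots,i\}$, let $L^-$ be the set of integers $j\geq 0$ such that $j\leq l\leq j+u$ for some $l\in L$, and put:
$$
\Phi(L):=\sum_{j\in L^-}W_{k-j}-\sum_{l\in L}W_{e-l}.
$$
For $0\leq\lambda<1$, the set $L_\lambda:=\{l\,|\,\alpha_l>\lambda\}$ is not empty and $L_\lambda^-=\{j\,|\,\gamma_j>\lambda\}$. The left-hand side of the inequality is thus $\int_0^1\Phi(L_\lambda)\,d\lambda$, and it is enough to show that $\Phi(L)\geq c$ for every nonempty $L$.

Let $m$ be the largest element of $L$. If $l\in L$ and $l\geq u$, the term $W_{e-l}=W_{k-(l-u)}$ cancels the term of index $j=l-u\in L^-$, and this index is at most $m-u$. The integers $j$ with $\max(0,m-u+1)\leq j\leq m$ belong to $L^-$ and are not affected by these cancellations. The remaining negative terms have $l\leq\min(m,u-1)$. It follows that:
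$$
\Phi(L)\geq\sum_{j=\max(0,m-u+1)}^{m}W_{k-j}-\sum_{l=0}^{\min(m,u-1)}W_{e-l}.
$$
After the same cancellations, $\delta([m]W)=\sum_{j=0}^mW_{k-j}-\sum_{l=0}^mW_{e-l}$ is exactly the right-hand side. We conclude with Corollary~\ref{cor:window}(\ref{window1}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hilbert functions}

\subsection{Basic facts on monomials with bounded exponents}

Consider the monomials in the variables $y_1,y_2,\ldots$ all of whose exponents are at most $i$. We order those of a given degree by declaring that $\mu<\mu'$ if, for the last variable in which they differ, $\mu$ has the smaller exponent. A finite set $\cO$ of such monomials is \emph{compressed} if it is closed under taking divisors and if, for each $j$, its part $\cO_j$ of degree $j$ is an initial segment for this order.

For $s=qi+\rho$ with $0\leq\rho<i$, let $\cB^s$ be the set of divisors of $(y_1\cdots y_q)^iy_{q+1}^\rho$. It is compressed, $|\cB^s_j|=P^s_j$, and:
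\begin{equation}\label{eq:slice}
\cB^{s+1}=\cB^s\sqcup y_{q+1}^{\rho+1}\cB^{qi}.
\end{equation}
In particular $P^s_j\leq P^{s+1}_j$. Being a product of chains, $\cB^s$ has the \emph{normalized matching property} (see Anderson~\cite[Chapter~4]{Anderson}): if $0\leq a\leq b\leq s$ and $\mathcal{E}\subset\cB^s_b$, the number of monomials of degree $a$ dividing some element of $\mathcal{E}$ is at least $|\mathcal{E}|\,P^s_a/P^s_b$.

\begin{definition}
An algebra $Q$ is \emph{$i$-bounded} if for each quotient $Q'$ of $Q$, including $Q$ itself, there is a compressed set $\cO$ with $\dim Q'_j=|\cO_j|$ for all $j$.
\end{definition}

The following statement combines the theorems of Abedelfatah and of Clements--Lindstr\"om.

\begin{proposition}\label{prop:EGH}
Let $S$ be a polynomial ring over $\IK$ and $M\subset S$ an ideal generated by products of at most $i+1$ linear forms. If $S/M$ is Artinian, then it is $i$-bounded.
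\end{proposition}

\begin{proof}
Let $N$ be the number of variables. The space $M_{i+1}$ generates the part of $M$ of degree at least $i+1$, which has height $N$. Since $\IK$ is infinite, $M$ contains a regular sequence of $N$ forms of degree $i+1$. By \cite[Theorem~3.4]{Abedelfatah}, if an ideal generated by products of linear forms contains a regular sequence of degrees $a_1\leq\cdots\leq a_N$, then every homogeneous ideal containing it has the Hilbert function of an ideal of $\IK[y_1,\ldots,y_N]$ containing $y_1^{a_1},\ldots,y_N^{a_N}$. By \cite{CL}, the latter can be chosen to be the sum of these powers and of a lexicographic ideal. Here all the $a_j$ are equal to $i+1$. Taking the lexicographic order with $y_N>\cdots>y_1$, the monomials outside this ideal form a compressed set.
\end{proof}

\subsection{Two estimates}

\begin{lemma}\label{lem:LYM}
Let $Q$ be $i$-bounded, $0\leq a\leq b\leq s$ and $0\leq\alpha\leq 1$. If $\dim Q_b\geq\alpha P^s_b$, then $\dim Q_a\geq\alpha P^s_a$.
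\end{lemma}

\begin{proof}
Let $\cO$ be a compressed set with the Hilbert function of $Q$. One of the initial segments $\cO_b$ and $\cB^s_b$ contains the other, so $|\cO_b\cap\cB^s_b|\geq\alpha P^s_b$. Apply the normalized matching property to this intersection.
\end{proof}

\begin{corollary}\label{cor:small}
Let $Q$ be $i$-bounded. If $\dim Q_k<W_k$, then $\dim Q_j\leq W_j$ for all $j\geq k$.
\end{corollary}

\begin{proof}
Since $W_k>0$ one has $k\leq d-i$. Lemma~\ref{lem:LYM} with $s=d-i$ and $\alpha=1$ shows that $\dim Q_j<W_j$ for $k\leq j\leq d-i$. As $W_{d-i}=1$, we get $Q_j=0$ for $j\geq d-i$.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $Q$ be $i$-bounded. If $\dim Q_k\geq W_k$ and $\dim Q_e\leq P^d_e$, then $\delta(Q)\geq c$.
\end{lemma}

\begin{proof}
If $\dim Q_e\leq W_e$, then $\delta(Q)\geq\delta(W)=c$. Otherwise there is an integer $s$ with $d-i\leq s<d$ and $P^s_e<\dim Q_e\leq P^{s+1}_e$. Write:
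$$
\dim Q_e=(1-x)P^s_e+xP^{s+1}_e,\qquad 0<x\leq 1.
$$
We claim that $\dim Q_k\geq(1-x)P^s_k+xP^{s+1}_k$. Note that $e\leq s+1$. If $e=s+1$, then $\dim Q_e=1$ and $x=1$, and the claim follows from Lemma~\ref{lem:LYM}.

Assume that $e\leq s$, write $s=qi+\rho$ with $0\leq\rho<i$, and let $\cO$ be a compressed set with the Hilbert function of $Q$. By \eqref{eq:slice}, $\cO_e$ consists of $\cB^s_e$ and of a proportion $x$ of the nonempty set $y_{q+1}^{\rho+1}\cB^{qi}_{e-\rho-1}$. Each element of $\cB^s_k$ divides an element of $\cB^s_e$, so $\cO_k$ contains $\cB^s_k$. By the normalized matching property of $\cB^{qi}$, it also contains a proportion at least $x$ of the set $y_{q+1}^{\rho+1}\cB^{qi}_{k-\rho-1}$ (which is empty if $k\leq\rho$). This proves the claim.

By Corollary~\ref{cor:window}(\ref{window2}) we get $\delta(Q)\geq(1-x)\delta(P^s)+x\delta(P^{s+1})\geq c$.
\end{proof}

\subsection{Algebras with a vanishing product of linear forms}

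We now remove the upper bound on $\dim Q_e$. The filtration and the ordering in the next lemma are those used by Abedelfatah in the proof of \cite[Theorem~3.4]{Abedelfatah}.

\begin{lemma}\label{lem:filtration}
Let $Q$ be an algebra and $z_0,\ldots,z_i\in Q_1$ with $z_0\cdots z_i=0$. After reordering the $z_j$, there exist quotients $N^0,\ldots,N^i$ of $Q$, with $N^0=Q/(z_0)$, such that:
\begin{enumerate}
\item\label{filt1} $\dim Q_m=\sum_{j=0}^i\dim N^j_{m-j}$ for all $m$.
\item\label{filt2} $\dim N^l_{k-j}\leq\dim N^j_{k-j}$ for $0\leq j\leq l\leq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z_0,\ldots,z_{j-1}$ have been chosen. Put $\pi_j:=z_0\cdots z_{j-1}$, with $\pi_0=1$, and let $J_j\subset Q$ be the annihilator of $\pi_j$. Among the remaining forms, choose $z_j$ so that the quotient
$$
N^j:=Q/(J_j+(z_j))
$$
has the largest possible dimension in degree $k-j$. Multiplication by $\pi_j$ identifies $N^j$ with $\pi_jQ/\pi_{j+1}Q$, with a shift of degrees by $j$. Since $\pi_{i+1}=0$, this gives (\ref{filt1}). For $j\leq l$ one has $J_j\subset J_l$, so $N^l$ is a quotient of $Q/(J_j+(z_l))$. The form $z_l$ was available when $z_j$ was chosen, which gives (\ref{filt2}).
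\end{proof}

\begin{proposition}\label{prop:critical}
Let $Q$ be $i$-bounded and let $z_0,\ldots,z_i\in Q_1$, not necessarily distinct, satisfy $z_0\cdots z_i=0$. Assume that:
$$
\dim Q_k\geq W_k\qquad\text{and}\qquad\dim\left(Q/(z_j)\right)_k<W_k\quad\text{for } 0\leq j\leq i.
$$
Then $\delta(Q)\geq c$.
\end{proposition}

\begin{proof}
The hypothesis implies that $W_k>0$, so $k\leq d-i$ and $e>i$. Take the algebras $N^j$ of Lemma~\ref{lem:filtration}; they are $i$-bounded. For $0\leq j\leq i$ put:
$$
a_j:=\dim N^j_{e-j},\qquad b_j:=\dim N^j_{k-j},
$$
so that $\dim Q_e=\sum_j a_j$ and $\dim Q_k=\sum_j b_j$. If $a_l\leq W_{e-l}$ for all $l$, then $\dim Q_e\leq([i]W)_e=P^d_e$ and Lemma~\ref{lem:interval} applies. We may therefore assume that $a_l>W_{e-l}$ for some $l$.

By Lemma~\ref{lem:filtration}(\ref{filt2}) one has $\dim N^l_k\leq b_0<W_k$ for all $l$. If $l\leq u$ then $e-l\geq k$, so Corollary~\ref{cor:small} gives $a_l\leq W_{e-l}$. If $u<l\leq i$ then $0<e-l<k$, so $W_{e-l}>0$. Define $\alpha_l:=\min(1,a_l/W_{e-l})$ if $W_{e-l}>0$, and $\alpha_l:=0$ otherwise. We can then write:
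\begin{equation}\label{eq:a}
a_l=\alpha_lW_{e-l}+E_l,
\end{equation}
where $E_l\geq 0$, and $E_l>0$ only if $l>u$ and $\alpha_l=1$. By our assumption some $E_l$ is positive, so one of the $\alpha_l$ is equal to $1$. Put $E_l:=0$ for $l>i$ and define $\gamma_j$ as in Lemma~\ref{lem:weights}. We claim that for $0\leq j\leq i$:
\begin{equation}\label{eq:b}
b_j\geq\gamma_jW_{k-j}+E_{j+u}.
\end{equation}

\par\noindent (a) Assume that $E_{j+u}>0$. Then $j+u\leq i$ and $\gamma_j=\alpha_{j+u}=1$. Since $e-(j+u)=k-j$, Lemma~\ref{lem:filtration}(\ref{filt2}) gives:
$$
b_j\geq\dim N^{j+u}_{k-j}=a_{j+u}=W_{k-j}+E_{j+u}.
$$

\par\noindent (b) Assume that $E_{j+u}=0$. There is nothing to prove if $j>k$ or $\gamma_j=0$. Otherwise choose $l$ with $j\leq l\leq \min(j+u,i)$ and $\alpha_l=\gamma_j$. Since $\alpha_l>0$ one has $W_{e-l}>0$, hence $0\leq k-j\leq e-l\leq d-i$. Moreover $\dim N^l_{e-l}\geq\alpha_lW_{e-l}$. Lemma~\ref{lem:filtration}(\ref{filt2}) and Lemma~\ref{lem:LYM} give:
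$$
b_j\geq\dim N^l_{k-j}\geq\alpha_lW_{k-j}=\gamma_jW_{k-j}.
$$

This proves the claim. We now subtract the sum of the equations \eqref{eq:a} from the sum of the inequalities \eqref{eq:b}. The terms $E_l$ cancel, because they vanish for $l\leq u$ and for $l>i$. We obtain:
$$
\delta(Q)\geq\sum_{j=0}^i\gamma_jW_{k-j}-\sum_{l=0}^i\alpha_lW_{e-l},
$$
and this is at least $c$ by Lemma~\ref{lem:weights}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Face numbers of spheres and manifolds}

\subsection{Basic facts on face rings}\label{ss:facerings}

We refer to Stanley~\cite{StanleyBook} for the standard results used here. The \emph{face ring} $\IK[\Delta]$ is the quotient of $\IK[x_v\,|\,v\in V]$ by the monomials $\prod_{v\in F}x_v$, where $F$ runs over the missing faces. For each vertex $v$, the ideal $x_v\IK[\Delta]$ is isomorphic to $\IK[\st v]$, with degrees shifted by one.

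A family of vectors $p(v)\in\IK^m$, $v\in V$, defines linear forms $\theta_j=\sum_vp(v)_jx_v$ for $1\leq j\leq m$. If the vectors of each face are linearly independent, the quotient $\IK[\Delta]/(\theta_1,\ldots,\theta_m)$ is Artinian. For $m=d$ one then says that $\Theta=(\theta_1,\ldots,\theta_d)$ is a \emph{linear system of parameters}. If $\Delta$ is an $\IF_2$-homology sphere, $\Theta$ is a regular sequence and $\IK[\Delta]/(\Theta)$ is a Poincar\'e duality algebra with socle in degree $d$ and Hilbert function $h_j(\Delta)$.

We need the hard Lefschetz theorem in characteristic two.

\begin{theorem}[\cite{PP,APP,KaruXiao}]\label{th:HL}
Let $\Gamma$ be an $\IF_2$-homology sphere of dimension $m-1$. There exist a linear system of parameters $\Theta$ and a linear form $\ell$ such that multiplication by $\ell^{m-2j}$ is an isomorphism from degree $j$ to degree $m-j$ in $\IK[\Gamma]/(\Theta)$, for all $0\leq j\leq m/2$.
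\end{theorem}

\subsection{Deletion of vertices}

In this subsection $\Delta$ is a closed $\IF_2$-homology manifold of dimension $d-1$. The idea of transferring surjectivity from the vertex stars to an ideal generated by vertices goes back to Swartz~\cite{Swartz} and Novik--Swartz~\cite{NSSocle}. Adiprasito~\cite{Chordality} uses it to bound $g_k$ from below in terms of induced subcomplexes.

\begin{lemma}\label{lem:deletion}
There is a linear system of parameters $\Theta$ of $\IK[\Delta]$ such that:
\begin{enumerate}
\item\label{del1} Any $d$ of the vectors $p(v)\in\IK^d$ are linearly independent.
\item\label{del2} For each quotient $Q$ of $\IK[\Delta]/(\Theta)$ and each vertex $v$, $\delta(Q)\geq\delta(Q/(x_v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the affine space of all sequences $(\theta_1,\ldots,\theta_d,\ell)$ of linear forms. For a vertex $v$, the condition
\begin{equation}\label{eq:open}
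\left(\IK[\st v]/(\theta_1,\ldots,\theta_d,\ell^u)\right)_{e-1}=0
\end{equation}
is Zariski open. It is satisfied if $\theta_d=x_v$ and $\theta_1,\ldots,\theta_{d-1},\ell$ are given by Theorem~\ref{th:HL} for $\lk v$. Indeed, with $m=d-1$ and $j=k-1$, one has $m-2j=u$ and $m-j=e-1$. Condition (\ref{del1}) is also open and nonempty. Since $\IK$ is infinite, all these conditions can be satisfied at once.

The ideal $x_vQ$ is a quotient of the module $\IK[\st v]/(\Theta)$, with degrees shifted by one. By \eqref{eq:open}, the map $\ell^u\colon(x_vQ)_k\to(x_vQ)_e$ is surjective. Hence:
$$
\delta(Q)-\delta(Q/(x_v))=\delta(x_vQ)\geq 0.
$$
\end{proof}

\begin{proposition}\label{prop:main}
Assume that $\Delta$ is $i$-sparse and let $\Theta$ be as in Lemma~\ref{lem:deletion}. If $Q$ is a quotient of $\IK[\Delta]/(\Theta)$ with $Q_d\neq 0$, then $\delta(Q)\geq c$.
\end{proposition}

\begin{proof}
For $X\subset V$ put $Q^X:=Q/(x_v\,|\,v\notin X)$. By Lemma~\ref{lem:deletion}(\ref{del2}) one has $\delta(Q)\geq\delta(Q^X)$, so it suffices to find one set $X$ with $\delta(Q^X)\geq c$. If $k>d-i$ then $c=\delta(W)=0$, and we take $X=\emptyset$. From now on $k\leq d-i$, so that $W_k>0$.

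Let $\widehat\Delta\supset\Delta$ be the complex on $V$ whose missing faces are the missing faces of $\Delta$ of dimension at most $i$. Since $\Delta$ is $i$-sparse, each face of $\widehat\Delta$ has at most $d$ vertices. By Lemma~\ref{lem:deletion}(\ref{del1}), $\IK[\widehat\Delta]/(\Theta)$ is Artinian. It is the quotient of the polynomial ring $\IK[x_v\,|\,v\in V]/(\Theta)$ by products of at most $i+1$ linear forms. By Proposition~\ref{prop:EGH} it is $i$-bounded, and so are its quotients $Q^X$.

Since $Q_d\neq 0$, Lemma~\ref{lem:LYM} with $s=b=d$ gives $\dim Q_k\geq P^d_k\geq W_k$. We can thus choose $X\subset V$ minimal for inclusion among the sets such that $\dim Q^X_k\geq W_k$. If $X$ had at most $d$ elements, the restrictions of the $\theta_j$ would span all linear forms in the variables $x_v$, $v\in X$, and $Q^X_k$ would be zero. So $X$ has at least $d+1$ elements, and it contains a missing face $F$ with $|F|\leq i+1$.

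Let $z_0,\ldots,z_i$ be the elements $x_v$, $v\in F$, with repetitions if necessary. Their product vanishes in $Q^X$. For $v\in F$ one has $Q^X/(x_v)=Q^{X\setminus\{v\}}$, which has dimension less than $W_k$ in degree $k$ by the minimality of $X$. Proposition~\ref{prop:critical} gives $\delta(Q^X)\geq c$.
\end{proof}

\subsection{The lower bounds}

\begin{corollary}\label{cor:spheres}
If $\Delta$ is an $i$-sparse $\IF_2$-homology sphere of dimension $d-1$, then $g_k(\Delta)\geq g_k(\Sigma_{i,d})$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:main} to $Q=\IK[\Delta]/(\Theta)$. One has $\dim Q_d=1$ and $\delta(Q)=h_k-h_{d+1-k}=h_k-h_{k-1}$.
\end{proof}

For a complex $\Delta$ we write $\beta_j:=\beta_j(\Delta)$ and $\omega_j:=\sum_{l=1}^j(-1)^{j-l}\beta_{l-1}$. Thus $\omega_0=0$ and $\omega_j=\beta_{j-1}-\omega_{j-1}$.

\begin{corollary}\label{cor:manifolds}
If $\Delta$ is an $i$-sparse connected closed $\IF_2$-homology manifold of dimension $d-1$, then:
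$$
g_k(\Delta)\geq g_k(\Sigma_{i,d})+\binom{d+1}{k}\omega_k.
$$
\end{corollary}

\begin{proof}
The manifold $\Delta$ is orientable over $\IK$. Let $\Theta$ be as in Lemma~\ref{lem:deletion}, put $A:=\IK[\Delta]/(\Theta)$, and put $h''_j:=h_j-\binom dj\omega_j$ for $0\leq j<d$. We use the following facts, in which $0<j<d$:
\begin{enumerate}
\item $\dim A_j=h''_j+\binom dj\beta_{j-1}$ and $\dim A_d=1$ (Schenzel~\cite{Schenzel}).
\item The socle of $A$ has dimension at least $\binom dj\beta_{j-1}$ in degree $j$ (Novik--Swartz~\cite{NSSocle}).
\item $h''_j=h''_{d-j}$ (see Novik--Swartz~\cite{NSGorenstein}).
\end{enumerate}
For $k\geq 2$, Poincar\'e duality gives $\beta_{e-1}=\beta_{k-1}$, so that:
$$
\dim A_e=h''_{k-1}+\binom d{k-1}\beta_{k-1}.
$$
This also holds for $k=1$, since $\beta_0=0$. Let $Q$ be the quotient of $A$ by a subspace of dimension $\binom dk\beta_{k-1}$ of the socle in degree $k$. Then $\dim Q_k=h''_k$, $Q_e=A_e$ and $Q_d\neq 0$. One computes:
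\begin{align*}
\delta(Q)&=g_k-\binom dk\omega_k+\binom d{k-1}(\omega_{k-1}-\beta_{k-1})=g_k-\binom{d+1}k\omega_k,
\end{align*}
and Proposition~\ref{prop:main} gives the inequality.
\end{proof}

\begin{remark}
The sphere $\Sigma_{i,d}$ is the boundary of a polytope and has no missing face of dimension larger than $i$, so Corollary~\ref{cor:spheres} is sharp for all $i,d,k$. Nevo's conjecture~\cite[Conjecture~1.5]{Nevo} asserts more: the $h$-polynomial of a sphere with no missing face of dimension larger than $i$ should be a nonnegative combination of the polynomials $t^jP^{d-2j}$. The coefficient of $P^d$ in this expansion is $1$. What we have shown is that the sum of the remaining terms has nonnegative and unimodal coefficients. We prove neither the full conjecture nor its consequence \cite[Conjecture~1.4]{Nevo}, in which the number of vertices is prescribed.
\end{remark}

\subsection{Applications}\label{ss:applications}

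\subsubsection{Cliques}

A complex is $1$-sparse if and only if its graph has no clique on $d+1$ vertices.

\begin{corollary}\label{cor:cliques}
Let $\Delta$ be an $\IF_2$-homology sphere of dimension $d-1$. If $g_k(\Delta)<\binom dk-\binom d{k-1}$ for some $1\leq k\leq d/2$, then $\Delta$ has $d+1$ pairwise adjacent vertices.
\end{corollary}

This covers flag spheres and balanced spheres at the same time. For balanced polytopes a stronger inequality is due to Juhnke-Kubitzke--Murai~\cite{JKM}.

\subsubsection{Exponential growth}

For $i=2$ and $d=2k$, the minimum of $g_k$ is the difference of the coefficients of $t^k$ and $t^{k-1}$ in $(1+t+t^2)^k$. For $k=2,\ldots,7$ it is equal to $1,1,3,6,15,36$. In general one has the following simple estimate.

\begin{corollary}\label{cor:exponential}
Let $\Delta$ be an $\IF_2$-homology sphere of dimension $d-1$ with no missing face of dimension larger than $i$. For $i\leq k\leq d/2$ one has:
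$$
g_k(\Delta)\geq(i+1)^{\lfloor (k-i)/(2i)\rfloor}.
$$
In particular, an $\IF_2$-homology sphere with $g_k\leq k/3$ for some $3\leq k\leq d/2$ has a missing face of dimension larger than $k/3$.
\end{corollary}

\begin{proof}
Let $V_a$ be the irreducible complex representation of $\mathfrak{sl}_2$ of dimension $a+1$. With $d=qi+\rho$ as before, $g_k(\Sigma_{i,d})$ is the multiplicity of $V_{d-2k}$ in $V_i^{\otimes q}\otimes V_\rho$. By the Clebsch--Gordan formula, $V_i^{\otimes 4}$ contains the trivial representation $i+1$ times. Put $m:=\lfloor(k-i)/(2i)\rfloor$, $k':=k-2mi$ and $d':=d-4mi$. Since $d-2k=d'-2k'$, we get:
$$
g_k(\Delta)\geq g_k(\Sigma_{i,d})\geq(i+1)^mg_{k'}(\Sigma_{i,d'}).
$$
One has $i\leq k'\leq d'-k'$, so $\Sigma_{i,d'}$ is $(d'-k')$-sparse. By Corollary~\ref{cor:spheres}, $g_{k'}(\Sigma_{i,d'})\geq g_{k'}(\partial\sigma^{d'-k'}\ast\partial\sigma^{k'})=1$. For the last assertion, take $i=\lfloor k/3\rfloor$.
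\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Centrally symmetric spheres}\label{sec:cs}

A complex is \emph{centrally symmetric} if it has a simplicial involution $v\mapsto -v$ which preserves no nonempty face. Stanley~\cite{Stanley87} proved that $g_k\geq\binom dk-\binom d{k-1}$ for centrally symmetric simplicial polytopes. For spheres, the case $k=2$ was conjectured by Klee--Nevo--Novik--Zheng~\cite{KNNZ} and proved by Cruickshank--Jackson--Tanigawa~\cite{CJT}. Stacked spheres show that Corollary~\ref{cor:cliques} fails if $d+1$ is replaced by $d+2$. We prove that central symmetry makes this replacement possible. In this section $i=1$, so that $W=(1+t)^{d-1}$ and $c=\binom dk-\binom d{k-1}$.

\subsection{A Smith inequality}

Let $G=\{1,g\}$ be a group of order two and $M$ a finite-dimensional $\IK[G]$-module. All the Tate cohomology groups of $M$ are equal to $\ker(1+g)/\im(1+g)$ (see \cite[Ch.~VI]{Brown}). Their dimension $\tau(M)$ is the number of Jordan blocks of $g$ of size one. The next lemma is an algebraic form of the classical inequality of Smith and Floyd (see Bredon~\cite[Ch.~III]{Bredon}).

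\begin{lemma}\label{lem:Smith}
Let $0\to C_k\to\cdots\to C_0\to 0$ be a complex of finite-dimensional $\IK[G]$-modules, with homology $H_j$. If $C_j$ is free for $j<k$ and $G$ acts trivially on $C_k$, then $\dim C_k\leq\sum_j\dim H_j$.
\end{lemma}

\begin{proof}
In a short exact sequence, the value of $\tau$ on each term is at most the sum of its values on the two others, by the long exact sequence of Tate cohomology. Denote by $B_j\subset Z_j\subset C_j$ the boundaries and the cycles, with $B_{-1}=0$. For $j<k$ one has $\tau(C_j)=0$, so:
$$
\tau(B_j)\leq\tau(Z_j)+\tau(H_j)\leq\tau(B_{j-1})+\tau(H_j).
$$
Since $Z_k=H_k$, one also has $\dim C_k=\tau(C_k)\leq\tau(B_{k-1})+\tau(H_k)$. It remains to add these inequalities and to use $\tau(H_j)\leq\dim H_j$.
\end{proof}

\subsection{Degeneration to symmetric parameters}

\begin{proposition}\label{prop:cs}
Let $\Delta$ be a centrally symmetric $\IF_2$-homology sphere of dimension $d-1$ whose graph has no clique on $d+2$ vertices. Then for $1\leq k\leq d/2$:
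$$
g_k(\Delta)\geq\binom dk-\binom d{k-1}.
$$
\end{proposition}

\begin{proof}
Denote the vertices by $\pm v_1,\ldots,\pm v_n$. Choose vectors $p_0(v)\in\IK^{d+1}$ whose coordinates are algebraically independent over $\IF_2$. For $1\leq m\leq n$, put $p_m(-v_m):=p_0(v_m)$ and $p_m(v):=p_{m-1}(v)$ for all other vertices. Let $Q^m$ be the quotient of $\IK[\Delta]$ by the linear forms $\theta_1,\ldots,\theta_{d+1}$ defined by $p_m$.

A clique has at most $d+1$ vertices and contains no pair $\pm v$, so its vectors are linearly independent. Proposition~\ref{prop:EGH}, applied to the ideal generated by the missing edges, shows that $Q^m$ is $1$-bounded. In the same way $\theta_1,\ldots,\theta_d$ is a linear system of parameters of $\IK[\Delta]$; let $A$ be the corresponding quotient. The map $\theta_{d+1}\colon A_{k-1}\to A_k$ has cokernel $Q^m_k$, and by Poincar\'e duality its kernel is dual to $Q^m_e$. Hence:
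\begin{equation}\label{eq:constant}
\delta(Q^m)=g_k(\Delta)\qquad\text{for } 0\leq m\leq n.
\end{equation}

\par\noindent (a) One has $Q^0_e=0$. Indeed, this is an open condition on the linear forms, defined over $\IF_2$. It is nonempty by Theorem~\ref{th:HL}, since $e>d/2$, so it holds for algebraically independent coefficients.

\par\noindent (b) For $1\leq m\leq n$ one has $\dim Q^m_e\leq\dim Q^{m-1}_e+\dim Q^{m-1}_{e-1}$. To see this, put $w:=-v_m$. First, $Q^m/(x_w)=Q^{m-1}/(x_w)$. Secondly, $x_wQ^m$ is, up to a shift by one, a quotient of the reduction of $\IK[\st w]$ by the forms of $p_m$. Since $v_m\notin\st w$, the automorphism of $\IK$ exchanging the coordinates of $p_0(v_m)$ and $p_0(w)$ and fixing the other coordinates takes $p_m$ to $p_{m-1}$ on $\st w$ (we take all these coordinates among the variables generating $\IK$). So this reduction has the same Hilbert function as the reduction of $\IK[\st w]$ by the forms of $p_{m-1}$, which is a quotient of $Q^{m-1}$. Therefore $\dim(x_wQ^m)_e\leq\dim Q^{m-1}_{e-1}$.

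\par\noindent (c) One has $\dim Q^n_k\geq W_k$. For $m=n$ the forms $\theta_j$ are invariant, so the involution acts on the part of degree $k$ of their Koszul complex:
$$
C_j=\Lambda^j(\IK^{d+1})\otimes\IK[\Delta]_{k-j},\qquad 0\leq j\leq k,
$$
with trivial action on the first factor. It permutes freely the nonzero monomials of positive degree, so $C_j$ is free for $j<k$. Since $\theta_1,\ldots,\theta_d$ is a regular sequence, the homology of this complex consists of the kernel and the cokernel of $\theta_{d+1}\colon A_{k-1}\to A_k$. Lemma~\ref{lem:Smith} gives:
$$
\dim Q^n_k+\dim Q^n_e\geq\binom{d+1}k\geq\binom{d-1}k+\binom{d-1}{k-2}=W_k+W_e.
$$
By Corollary~\ref{cor:small}, this is impossible if $\dim Q^n_k<W_k$.

By (c) there is a smallest $m$ such that $\dim Q^m_k\geq W_k$. If $m=0$, then $Q^m_e=0$ by (a). If $m>0$, then (b) and Corollary~\ref{cor:small}, applied to $Q^{m-1}$, give $\dim Q^m_e\leq W_e+W_{e-1}=P^d_e$. In both cases Lemma~\ref{lem:interval} shows that $\delta(Q^m)\geq c$, and we conclude with \eqref{eq:constant}.
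\end{proof}

\begin{remark}
The hypothesis on cliques is used only to ensure that the algebras $Q^m$ are $1$-bounded. Our argument does not give Stanley's inequality for arbitrary centrally symmetric spheres.
\end{remark}

\end{document}
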